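\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\bias}{bias}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Leakage-Resilient Linear Secret Sharing\\ at the Optimal Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

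\begin{abstract}
We ask how small the threshold $t$ of a linear secret sharing scheme can be if the secret is to stay hidden from an adversary who sees an arbitrary $Q$-valued function of each of the $n$ shares. The best published constructions need $t\ge 0.489n$, and it has been conjectured that every $t=\Omega(n)$ is possible.

We show that the right threshold is logarithmic. Let $\rho_Q=\frac Q\pi\sin\frac\pi Q$. In characteristic $p>n$:
\begin{itemize}
\item Every linear scheme admits an attack with advantage $\Omega(\min\{1,\sqrt{n/t}\,\rho_Q^t\})$.
\item There is an explicit linear scheme with shares of polynomial size against which every attack has advantage $O(\sqrt{Qn/t}\,\rho_Q^t)$.
\item For long enough secrets the same bound holds for a folded version of Shamir's scheme, whose shares are no longer than the secret.
\end{itemize}
For fixed $Q$ this locates the threshold up to an additive constant.

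The proofs rest on a bound for noisy inner products in terms of the largest Fourier coefficient. It resembles a bound of Austrin and Mossel, with their degree assumption replaced by a dimension condition on the dual code.
\end{abstract}

\section{Introduction}
\subsection{Local Leakage from Linear Secret Sharing}

A \emph{$t$-out-of-$n$ secret sharing scheme} turns a secret $s$ into random shares $X_1,\ldots,X_n$, so that any $t$ shares determine $s$ and any $t-1$ reveal nothing about it. The scheme is \emph{linear} over a finite field $\F$ if the secret and the shares are vectors over $\F$, and the shares are linear functions of $s$ and of uniformly random field elements. It is \emph{ideal} if each share is as long as the secret. Linearity lets the parties add shared secrets without communicating, and most protocols for secure computation depend on it. The standard example is Shamir's scheme~\cite{Shamir}.

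Benhamouda, Degwekar, Ishai and Rabin~\cite{BDIR} asked what happens when a little is learned about \emph{every} share. For a scheme $\Pi$ and an integer $Q\ge2$, put
\[
\Adv_Q(\Pi)=\max\ \dtv\Big(\big(\ell_i(X_i)\big)_{i\le n},\ \big(\ell_i(X'_i)\big)_{i\le n}\Big).
\]
Here $X$ and $X'$ are sharings of two secrets, and the maximum is over the secrets and over all functions $\ell_1,\ldots,\ell_n$ with values in $[Q]$. They proved that
\begin{equation}\label{eq:bdir}
\Adv_2(\Pi)\le 2^{-\Omega(n)}
\end{equation}
provided that:
\begin{itemize}
\item $\Pi$ is Shamir's scheme over a prime field.
\item $t\ge0.907n$.
\end{itemize}
The constant was lowered in a series of papers, among them~\cite{MNPW,KK}. Sun and Wootters~\cite{SW} and Nguyen~\cite{Nguyen26} brought it below $1/2$, and Zhang, Wang and Kong~\cite{ZWK} reached $0.489$. We know of no published linear threshold scheme that does better.

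It is conjectured that resilient linear threshold schemes exist for $t=cn$ with every $c>0$, and even that Shamir's scheme is one (\cite{BDIR}; see \cite[Section 6.2]{Doron}). Doron et al.~\cite{Doron} reach every constant $c$ with \emph{ramp} schemes, which have a gap between the privacy and reconstruction thresholds. Small thresholds can also be reached by giving up linearity~\cite{SV,ADN}.

There are several known obstacles. In characteristic $2$, one bit from each of $t$ shares reveals a bit of the secret. In any characteristic, $\log_2t+O(1)$ bits per share break the scheme~\cite{BS}. Nielsen and Simkin~\cite{NS} showed that if $t$ shares determine all the others, then the shares must have about $n/t$ bits. In particular, Shamir's scheme over a field of polynomial size fails once $t$ is below a small multiple of $n/\log n$.

The probability of a given leakage pattern has the form $\E[\prod_if_i(X_i)]$, with the $X_i$ having limited independence. Austrin and Mossel~\cite{AM} call this a \emph{noisy inner product}, and showed that
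\begin{equation}\label{eq:am}
\Big|\E\Big[\prod_{i=1}^nf_i(X_i)\Big]\Big|\le K^{d}\,\|\hat f_1\|_\infty\prod_{i=2}^n\|f_i\|_2
\end{equation}
where:
\begin{itemize}
\item $(X_1,\ldots,X_n)$ is drawn from a power of a pairwise independent distribution, and $K$ depends only on that distribution.
\item $d$ is the sum of the $n-2$ smallest Fourier degrees of the $f_i$.
\end{itemize}
Their proof writes each function as a sum of two parts and expands the product into terms $E(T)$, $T\subseteq[n]$. Independence kills the terms in which only a few functions vary, and $\ell_2$ norms pay for the others. Leakage functions have no degree bound, so (\ref{eq:am}) does not apply to them, but we will see that independence still kills the low-order terms.

\subsection{Our Results}

Let $\rho_Q=\frac Q\pi\sin\frac\pi Q$, so that $\rho_2=2/\pi$. In Theorem~\ref{thm:schemes} we prove that for $14\le t\le n$, over fields of characteristic $p>n$,
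\begin{equation}\label{eq:upper}
\Adv_Q(\Pi)\le60\sqrt{Qn/t}\;\rho_Q^t
\end{equation}
when $\Pi$ is either of the following:
\begin{itemize}
\item An explicit linear $t$-out-of-$n$ scheme whose shares consist of polynomially many (in $n$ and $Q$) elements of a field, which can have polynomial size.
\item The \emph{folded Shamir scheme}, in which the secret and each share consist of $N$ values of a single polynomial, for any $N\ge N_0(n,p,Q)$. This scheme is ideal.
\end{itemize}
Theorem~\ref{thm:lower} shows that \emph{every} linear $t$-out-of-$n$ scheme has
\begin{equation}\label{eq:lower}
\Adv_Q(\Pi)\ge c\,\min\big\{1,\sqrt{n/t}\;\rho_Q^t\big\}
\end{equation}
for an absolute constant $c>0$. For fixed $Q$ the two bounds agree up to a constant factor. Resilient linear schemes therefore exist exactly when $t$ exceeds
\begin{equation}\label{eq:tstar}
t^*=\frac{\ln n-\ln\ln n}{2\ln(1/\rho_Q)}
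\end{equation}
by an unbounded amount. For one bit of leakage, $t^*\approx1.107\ln n$.

This proves the conjectured existence of resilient linear threshold schemes, with $cn$ replaced by the optimal threshold. Each of the two schemes has a cost. In the first, a share is $O((n/t)^2)$ times longer than the secret. In the second we have no useful bound on $N_0$. We do not prove the part of the conjecture that concerns Shamir's scheme without folding.

Both cases of (\ref{eq:upper}) come from one correlation bound, Theorem~\ref{thm:main}. It applies to any linear code whose dual satisfies a dimension inequality.

\subsection{Applications}

Besides threshold schemes, we treat general access structures. Any linear scheme whose authorized sets have at least $t$ members can be made to satisfy (\ref{eq:upper}). The new scheme is linear, and its shares are longer by a polynomial additive amount.

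\subsection{Proof Idea}

We write the noisy inner product as a sum over the dual code. Independence makes all terms of small weight vanish, so we can afford to inflate every nonconstant Fourier coefficient. We then split each Fourier transform into its large and small coefficients and expand into terms $E(T)$; a similar expansion, for a different split, appears in~\cite{AM}.

Each $E(T)$ is bounded by a discrete Brascamp--Lieb inequality. The use of these inequalities together with subspace designs is due to Brakensiek, Chen, Dhar and Zhang~\cite{BCDZ}, who applied it to list recovery. The large coefficients span a small space, on which folded Reed--Solomon codes give an exponent close to $t$.

The small coefficients are the real difficulty. We only know their $\ell_2$ norm, and for an ideal scheme with $t<n/2$ this does not control the sum. In our first scheme each block of evaluations is split among three parties. This lets us use a norm stronger than $\ell_2$, in which the small coefficients are negligible. For the second scheme we approximate the leakage by a function of boundedly many polynomials and remove them one degree at a time, applying the same correlation bound at each degree. Higher-order Fourier analysis was first used for leakage by Nguyen~\cite{Nguyen24}.

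\subsection{Paper Structure}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} proves the correlation bound and its consequences for leakage from codes. Section~\ref{sec:app} constructs the schemes and proves the lower bound. Section~\ref{sec:ext} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $p$ is an odd prime and $\chi(y)=\exp(2\pi\ii y/p)$ for $y\in\F_p$.
\begin{itemize}
\item $G_1,\ldots,G_n$ are finite-dimensional vector spaces over $\F_p$, with duals $G_i^*$. A \emph{code} is a subspace $C\le\prod_iG_i$, and $C^\perp\le\prod_iG_i^*$ is its annihilator.
\item The \emph{weight} of $c=(c_1,\ldots,c_n)$ is the number of $i$ with $c_i\ne0$. For a subspace $R$ of a product, $R_i$ is its projection to the $i$th factor.
\item A \emph{channel} on $G_i$ is a tuple $W_i=(W_{i,a})_{a\in[Q]}$ of nonnegative functions on $G_i$ with sum $1$. On input $x$ it outputs $a$ with probability $W_{i,a}(x)$.
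\item $\Law(X;W)$ is the joint law of the outputs when $W_1,\ldots,W_n$ are applied independently to $X_1,\ldots,X_n$. We write $\Law_0(W)$ for this law when the $X_i$ are independent and uniform.
\end{itemize}
If all nonzero words of $C^\perp$ have weight at least $w$, and $X$ is uniform on a coset of $C$, then any $w-1$ coordinates of $X$ are independent and uniform.

\subsection{Fourier Decomposition}
For $f:G\to\C$ and $\xi\in G^*$ let $\hat f(\xi)=\E_x[f(x)\chi(-\xi(x))]$. Norms on $G^*$ use counting measure, so $\|\hat f\|_2^2=\E|f|^2$. If $X$ is uniform on $x+C$, then
\begin{equation}\label{eq:poisson}
\E\Big[\prod_if_i(X_i)\Big]=\sum_{c\in C^\perp}\chi(c(x))\prod_i\hat f_i(c_i).
\end{equation}
The next lemma is a mean-square form of an estimate in~\cite{BDIR}. Put
\[
\rho=\rho_Q\cdot\frac{\pi/p}{\sin(\pi/p)},\qquad\text{so that}\qquad\frac2\pi\le\rho_Q\le\rho\le\rho_Q\Big(1+\frac2{p^2}\Big).
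\]

\begin{lemma}\label{lem:channel}
Let $(W_a)_{a\in[Q]}$ be a channel on $G$, let $\beta_a=\E W_a$, and let $\xi\ne0$. Then $\sum_a|\hat W_a(\xi)|^2/\beta_a\le\rho^2$, where terms with $\beta_a=0$ are omitted.
\end{lemma}

\begin{proof}
Let $x$ be uniform in $G$ and $u$ uniform in $[-\frac12,\frac12]$. Then $\theta=(\xi(x)+u)/p$ is uniform in $\R/\Z$, and $\E[W_a(x)e^{-2\pi\ii\theta}]=\hat W_a(\xi)\rho_Q/\rho$. The left side is the first Fourier coefficient of a $[0,1]$-valued function on the circle with mean $\beta_a$. Its modulus is largest for the indicator of an arc, so it is at most $\sin(\pi\beta_a)/\pi$.

It remains to show that $\sum_a\psi(\beta_a)\le Q\psi(1/Q)=\rho_Q^2$, where
\[
\psi(\beta)=\frac{\sin^2(\pi\beta)}{\pi^2\beta}=\frac1\pi\int_0^1\sin(2\pi\beta y)\,dy .
\]
The integral shows that $\psi$ is concave on $[0,\frac12]$. On $[\frac12,1]$ it lies below its tangent $\frac4{\pi^2}(1-\beta)$ at $\frac12$, because $\sin^2(\pi\beta)\le4\beta(1-\beta)$. So $\psi$ has a concave majorant that agrees with it on $[0,\frac12]$, and Jensen's inequality applies.
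\end{proof}

\subsection{Spread Codes}
The following is a restatement of the subspace design property of~\cite{GX,GK}. It makes sense over any field, and the field is $\F_p$ unless we say otherwise.

\begin{definition}
A subspace $D\le\prod_iH_i$ is \emph{$(\lambda,r)$-spread} if $\sum_i\dim R_i\ge\lambda\dim R$ for every subspace $R\le D$ with $\dim R\le r$. It is \emph{$\lambda$-spread} if this holds for all $R\le D$.
\end{definition}

Taking $\dim R=1$ shows that the nonzero words of such a $D$ have weight at least $\lambda$.

\begin{fact}\label{fact:sum}
If $D\le\prod_iH_i$ and $D'\le\prod_iH_i'$ are $(\lambda,r)$-spread, then so is $D\oplus D'\le\prod_i(H_i\oplus H_i')$.
\end{fact}

Indeed, given $R\le D\oplus D'$, let $R'=R\cap D$ and let $R''$ be the image of $R$ in $D'$. Then $\dim R=\dim R'+\dim R''$ and $\dim R_i\ge\dim R_i'+\dim R_i''$.

We use the Brascamp--Lieb inequality for finite groups in the following form.

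\begin{theorem}[\cite{Christ}; see also \cite{CDKSY,BCDZ}]\label{thm:bl}
Let $D\le\prod_iH_i$, and let $s_i\in(0,1]$ satisfy $\dim R\le\sum_is_i\dim R_i$ for all subspaces $R\le D$. Then for all $u_i:H_i\to[0,\infty)$,
\[
\sum_{c\in D}\prod_iu_i(c_i)\le\prod_i\|u_i\|_{1/s_i}.
\]
\end{theorem}

\subsection{Polynomials and the Gowers Norm}
This subsection is needed only for the folded Shamir scheme. Write $\|f\|_{U^d}$ for the $d$th Gowers norm~\cite{Gowers}. The \emph{bias} of a $d$-linear form $B$ is
\[
\bias(B)=\E\big[\chi(B(h^1,\ldots,h^d))\big]=\Pr_{h^2,\ldots,h^d}\big[B(\cdot,h^2,\ldots,h^d)=0\big].
\]
The last expression shows that restricting the first argument to a subspace cannot decrease the bias. By symmetry the same holds for every argument.

If $P$ is a polynomial of degree at most $d$, its $d$-fold additive derivative is a $d$-linear form $\partial^dP$, and
\begin{equation}\label{eq:weyl}
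\big|\E\chi(P)\big|^{2^d}\le\|\chi(P)\|_{U^d}^{2^d}=\bias(\partial^dP).
\end{equation}

\begin{fact}\label{fact:gvn}
Let $X$ be uniform on a coset of $C$, with uniform and pairwise independent coordinates, and let $|f_j|\le1$ for all $j$. Then $|\E\prod_jf_j(X_j)|\le\|f_i\|_{U^{n-1}}$ for every $i$.
\end{fact}

This is the usual Cauchy--Schwarz argument of~\cite{Gowers}. Add to $X$ independent uniform elements $h^j\in\{h\in C:h_j=0\}$, one for each $j\ne i$. The $j$th factor does not depend on $h^j$, and each $h^j_i$ is uniform in $G_i$.

We also quote three results. In each, $1\le d<p$ and the bounds do not depend on the dimension.

\begin{theorem}\label{thm:hofa}
\begin{enumerate}
\item \textup{(\cite{BTZ,TZ}, with the standard energy increment.)} For $\eta>0$ and $f_1,\ldots,f_Q:G\to[0,1]$, there is a tuple $\Phi$ of $O_{p,d,Q,\eta}(1)$ polynomials of degree at most $d$ with $\|f_a-\E[f_a\mid\Phi]\|_{U^{d+1}}\le\eta$ for all $a$.
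\item \textup{(\cite{GT}.)} If $\deg P\le d$ and $\bias(\partial^dP)\ge\eta$, then $P$ is a function of $O_{p,d,\eta}(1)$ polynomials of degree at most $d-1$.
\item \textup{(\cite{Lovett}.)} Any two $d$-linear forms on the same spaces satisfy $\bias(B+B')\ge\bias(B)\bias(B')$.
\end{enumerate}
\end{theorem}

\section{Main Theorem}\label{sec:main}

In this section $\lambda$ is an integer with $12\le\lambda\le n$.

\begin{theorem}\label{thm:main}
Let $X$ be uniform on a coset of a code $C$. Suppose that $C^\perp$ is both $3$-spread and $(\lambda,(3nQ)^{13})$-spread, and that its nonzero words have weight at least $w$. Let $\kappa\ge1/3$, and let $f_i:G_i\to\C$ satisfy
\[
\E f_i=1,\qquad\E|f_i|^2\le Q,\qquad\max_{\xi\ne0}|\hat f_i(\xi)|\le\kappa .
\]
If $\delta:=\frac{nQ}\lambda\kappa^{\lambda-2}\le1$, then
\[
\Big|\E\Big[\prod_{i=1}^nf_i(X_i)\Big]-1\Big|\le e^2\,\delta^{w/\lambda}.
\]
\end{theorem}

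Note that $\lambda$-spreadness is needed only for subspaces of polynomial dimension. For larger subspaces the constant $3$ is enough.

\begin{proof}
Let $z=\delta^{-1/\lambda}$. Since $nQ\ge\lambda$ we have $\kappa^{\lambda-2}\le\delta\le1$, and hence $1\le z\le1/\kappa\le3$. Put $v_i(0)=1$ and $v_i(\xi)=z|\hat f_i(\xi)|$ for $\xi\ne0$. No term of (\ref{eq:poisson}) has weight strictly between $0$ and $w$, so
\begin{equation}\label{eq:inflate}
\Big|\E\Big[\prod_if_i(X_i)\Big]-1\Big|\le z^{-w}\sum_{c\in C^\perp}\prod_iv_i(c_i).
\end{equation}
Let $\tau=(3nQ)^{-6}$. Write $v_i=g_i+h_i$, where $g_i$ is the restriction of $v_i$ to $\{\xi:|\hat f_i(\xi)|\ge\tau\}$, a set that contains $0$. The sum in (\ref{eq:inflate}) is then $\sum_{T\subseteq[n]}E(T)$, where
\[
E(T)=\sum_{c\in C^\perp}\ \prod_{i\notin T}g_i(c_i)\prod_{i\in T}h_i(c_i).
\]
The following lemma gives the two kinds of factors different exponents.

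\begin{lemma}\label{lem:ET}
For every $T\subseteq[n]$,
\[
E(T)\le\prod_{i\notin T}\|g_i\|_\lambda\prod_{i\in T}\|h_i\|_{12/5}.
\]
\end{lemma}

We first finish the proof of the theorem. By Parseval's identity and the choice of $z$,
\[
\|g_i\|_\lambda^\lambda\le1+z^\lambda\kappa^{\lambda-2}Q=1+\lambda/n,
\]
so $\|g_i\|_\lambda\le e^{1/n}$. Similarly,
\[
\|h_i\|_{12/5}\le z\,(\tau^{2/5}Q)^{5/12}\le3Q\tau^{1/6}=1/n .
\]
Summing the lemma over $T$ gives $\sum_TE(T)\le(e^{1/n}+1/n)^n\le e^2$. As $z^{-w}=\delta^{w/\lambda}$, the theorem follows from (\ref{eq:inflate}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ET}]
Let $S_i$ be the span of the support of $g_i$. That support has at most $Q/\tau^2$ elements, so $\sum_i\dim S_i\le(3nQ)^{13}$. Only words in the subspace
\[
D=\{c\in C^\perp:\ c_i\in S_i\text{ for all }i\notin T\}
\]
contribute to $E(T)$.

Let $R\le D$. Let $R'$ consist of the words of $R$ that vanish outside $T$, and let $R''$ be a complement of $R'$ in $R$. Then $R''$ embeds in $\prod_{i\notin T}S_i$, so $\dim R''\le(3nQ)^{13}$. Apply $3$-spreadness to $R'$ and $(\lambda,(3nQ)^{13})$-spreadness to $R''$:
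\[
\dim R=\dim R'+\dim R''\le\frac13\sum_{i\in T}\dim R_i+\frac1\lambda\sum_{i=1}^n\dim R_i .
\]
Since $\frac13+\frac1\lambda\le\frac5{12}$, Theorem~\ref{thm:bl} applies to $D$ with $s_i=\frac5{12}$ for $i\in T$ and $s_i=\frac1\lambda$ for $i\notin T$.
\end{proof}

\subsection{Corollaries}
We pass from one product of functions to the whole leakage distribution by a second moment. A second moment is also the starting point of~\cite{KK}. Define
\[
\Delta=\sqrt{nQ/\lambda}\;\rho^{\lambda-2}.
\]

\begin{corollary}\label{cor:leak}
Let $C$, $X$ and $w$ be as in Theorem~\ref{thm:main}. Then for all channels $W_1,\ldots,W_n$ with $Q$ outputs,
\[
\dtv\big(\Law(X;W),\Law_0(W)\big)\le2\Delta^{w/\lambda}.
\]
\end{corollary}

\begin{proof}
We may assume $\Delta\le1$. Let $\beta_{i,a}=\E W_{i,a}$, discard the outputs with $\beta_{i,a}=0$, and put
\[
K_i(x,x')=\sum_aW_{i,a}(x)W_{i,a}(x')/\beta_{i,a}.
\]
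Let $X'$ be an independent copy of $X$. The chi-square divergence of $\Law(X;W)$ from $\Law_0(W)$ equals $\E[\prod_iK_i(X_i,X_i')]-1$, and it is at least $4\dtv^2$.

The pair $(X,X')$ is uniform on a coset of $C\oplus C$. By Fact~\ref{fact:sum}, the dual of this code satisfies the assumptions of Theorem~\ref{thm:main}, with the same $w$. Next,
\[
\hat K_i(\xi,\xi')=\sum_a\hat W_{i,a}(\xi)\hat W_{i,a}(\xi')/\beta_{i,a}.
\]
This is $1$ at $(0,0)$, and it is $0$ if exactly one of $\xi,\xi'$ is zero. In the remaining case its modulus is at most $\rho^2$, by Cauchy--Schwarz and Lemma~\ref{lem:channel}. Finally, since $\E[W_{i,a}W_{i,b}]\le\beta_{i,b}$,
\[
\E K_i^2=\sum_{a,b}\frac{\E[W_{i,a}W_{i,b}]^2}{\beta_{i,a}\beta_{i,b}}\le\sum_{a,b}\frac{\E[W_{i,a}W_{i,b}]}{\beta_{i,a}}\le Q .
\]
Apply Theorem~\ref{thm:main} with $\kappa=\rho^2>1/3$, so that $\delta=\Delta^2$. It gives $4\dtv^2\le e^2\Delta^{2w/\lambda}$.
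\end{proof}

\subsection{Removing the Condition on Large Subspaces}
The dual code of an ideal scheme with small threshold is far from $3$-spread. We now show that this assumption can be dropped if $\lambda$-spreadness holds up to a large enough dimension.

\begin{theorem}\label{thm:long}
For $p>n$ and $Q\ge2$ there is an $r_0=r_0(n,p,Q)$ with the following property. If $C^\perp$ is $(\lambda,r_0)$-spread and $X$ is uniform on a coset of $C$, then for all channels with $Q$ outputs,
\[
\dtv\big(\Law(X;W),\Law_0(W)\big)\le4\Delta .
\]
\end{theorem}

\begin{proof}
Fix $n,p,Q,\lambda$. We may assume $\Delta\le1/4$. Suppose that for every $r$ there is a counterexample whose dual code is $(\lambda,r)$-spread. We suppress $r$ from the notation and take all limits as $r\to\infty$, passing to subsequences freely. In each counterexample, any $\lambda-1$ coordinates of $X$ are independent and uniform.

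\emph{Reduction to low degree.} Apply Theorem~\ref{thm:hofa}(1) to each $W_i$, with degree $n-2$ and $\eta=\Delta/(2nQ^n)$. Replace $W_i$ by its conditional expectation given the resulting polynomials. This does not change $\Law_0(W)$. By Fact~\ref{fact:gvn} it changes the probability of each output vector by at most $n\eta$. The distance therefore still exceeds $3.5\Delta$.

Along a subsequence, $W_i$ is now a function of maps
\[
\Phi_{i,d}:G_i\to\F_p^{m_{i,d}},\qquad1\le d\le n-2,
\]
where the components of $\Phi_{i,d}$ have degree at most $d$, and the $m_{i,d}$ do not depend on $r$. For each $i$ in turn, choose the subsequence and the maps so that $(m_{i,n-2},\ldots,m_{i,1})$ is lexicographically least. For $\xi_i\in\F_p^{m_{i,d}}$ let $B_{i,\xi_i}=\partial^d(\xi_i\cdot\Phi_{i,d})$. Then
\begin{equation}\label{eq:regular}
\bias(B_{i,\xi_i})\to0\qquad\text{whenever }\xi_i\ne0 .
\end{equation}
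Otherwise Theorem~\ref{thm:hofa}(2) would let us, along a subsequence, trade one component of $\Phi_{i,d}$ for boundedly many polynomials of lower degree, contradicting minimality. By (\ref{eq:weyl}) and (\ref{eq:regular}), the law of $(\Phi_{i,d}(X_i))_d$ tends to the uniform law for each $i$.

Write $W_i=V_i\circ(\Phi_{i,d})_d$, where $V_i$ is a channel on $\prod_d\F_p^{m_{i,d}}$. For $\xi=(\xi_i)\in\prod_i\F_p^{m_{i,d}}$, define a $d$-linear form on $C$ by
\[
B_\xi(h^1,\ldots,h^d)=\sum_iB_{i,\xi_i}(h^1_i,\ldots,h^d_i).
\]
We may assume that the channels $V_i$ and all the numbers $\bias(B_\xi)$ converge. We may also assume that $(\Phi_{i,d}(X_i))_{i,d}$ converges in law, to $Y=(Y_{i,d})$ say. From now on $V_i$ denotes the limiting channel. Let
\[
D_d=\Big\{\xi\in\prod_i\F_p^{m_{i,d}}:\ \lim\bias(B_\xi)>0\Big\}.
\]
By Theorem~\ref{thm:hofa}(3) this is a subspace. Its dimension is bounded, and this allows it to inherit spreadness from $C^\perp$.

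\begin{lemma}\label{lem:levels}
For each $d$, the space $D_d$ is $\lambda$-spread, and its nonzero words have weight at least $d(\lambda-2)+2$.
\end{lemma}

We postpone the proof and complete the argument.

\emph{Removing one degree at a time.} Write $Y_d=(Y_{i,d})_i$, and write $Y_{<d}$ for the entries of lower degree. If $\xi\notin D_d$, then (\ref{eq:weyl}), applied on the coset of $C$, gives $\E\chi(\xi\cdot Y_d+\zeta\cdot Y_{<d})=0$ for every $\zeta$. Hence the law of $(Y_{<d},Y_d)$ is invariant under translating $Y_d$ by elements of $D_d^\perp$.

Let $\Law^{(d)}$ be the law of the outputs of the $V_i$ on input $Y$, after all entries of degree above $d$ have been replaced by independent uniform ones. Then $\Law^{(n-2)}=\lim\Law(X;W)$ and $\Law^{(0)}=\lim\Law_0(W)$.

To compare $\Law^{(d)}$ with $\Law^{(d-1)}$, condition on $Y_{<d}$ and on the coset $Y_d+D_d^\perp$. Then $Y_d$ is uniform on this coset, and the $i$th output comes from a channel applied to $Y_{i,d}$. Giving the same channels independent uniform inputs produces the conditional version of $\Law^{(d-1)}$. So Corollary~\ref{cor:leak} applies, with the code $D_d^\perp$ and $w=d(\lambda-2)+2$. Since $w/\lambda\ge1+\frac56(d-1)$, summing over $d$ gives
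\[
\dtv\big(\Law^{(n-2)},\Law^{(0)}\big)\le\sum_{d\ge1}2\Delta^{1+5(d-1)/6}\le\frac{2\Delta}{1-4^{-5/6}}<3\Delta .
\]
This contradicts the lower bound $3.5\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Choose $h^2,\ldots,h^d$ uniformly from $C$, and define linear maps
\[
\phi_i:\F_p^{m_{i,d}}\to G_i^*,\qquad\phi_i(\xi_i)=B_{i,\xi_i}(\cdot,h^2_i,\ldots,h^d_i).
\]
Each $h^j_i$ is uniform in $G_i$. By (\ref{eq:regular}), all the $\phi_i$ are therefore injective with probability tending to $1$.

Let $\xi^1,\ldots,\xi^s$ be a basis of $D_d$. The probability that $\phi=(\phi_i)_i$ maps $D_d$ into $C^\perp$ is the bias of the form $\sum_jB_{\xi^j}(y^j,h^2,\ldots,h^d)$, whose first argument is $(y^1,\ldots,y^s)\in C^s$. By Theorem~\ref{thm:hofa}(3) this is at least $\prod_j\bias(B_{\xi^j})$, which is bounded away from $0$.

So for large $r$ both events occur together. (For $d=1$ there is no randomness, and both probabilities are $0$ or $1$.) For $R\le D_d$, the subspace $\phi(R)\le C^\perp$ then has the same dimension as $R$, and so does each of its projections. Taking $r\ge s$ shows that $D_d$ is $\lambda$-spread.

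Now let $\xi\ne0$ have weight at most $d(\lambda-2)+1$. Pick $i$ with $\xi_i\ne0$, and cover the rest of the support by sets $J_1,\ldots,J_d\not\ni i$ of size at most $\lambda-2$. Restrict the $j$th argument of $B_\xi$ to the codewords that vanish on $J_j$. Only the $i$th summand of $B_\xi$ survives, and each $h^j_i$ is still uniform in $G_i$. Restriction does not decrease bias, so $\bias(B_\xi)\le\bias(B_{i,\xi_i})\to0$. Thus $\xi\notin D_d$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Schemes}
Our two schemes are the cases $k=1$ and $k=3$ of one construction. It combines packed Shamir sharing~\cite{FY}, the evaluation points of folded Reed--Solomon codes~\cite{GR}, and additive sharing within small sets of parties as in~\cite{BL}.

Let $14\le t\le n$, $k\in\{1,3\}$ and $N\ge1$, and put
\[
M=\binom nk,\qquad M_1=\binom{t-1}k,\qquad M_0=\binom{t-1}{k-1}.
\]
Let $\F$ be a field of characteristic $p$ with $|\F|>(M+M_0)N$, and let $\omega$ generate $\F^\times$. A \emph{block} is a set $\{\omega^{jN},\ldots,\omega^{jN+N-1}\}$ with $0\le j<M+M_0$. Assign one block to each $k$-subset $A\subseteq[n]$, and reserve the other $M_0$ blocks for the secret.

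\begin{definition}
The scheme $\Pi_k$ shares a secret $s\in\F^{M_0N}$ as follows.
\begin{enumerate}
\item Choose a uniformly random polynomial $P$ of degree less than $\binom tkN=(M_0+M_1)N$ whose values on the reserved blocks are $s$.
\item For each $k$-set $A$, let $y_A\in\F^N$ list the values of $P$ on the block of $A$. Choose $(x_{i,A})_{i\in A}$ uniformly subject to $\sum_{i\in A}x_{i,A}=y_A$.
\item Give party $i$ the share $X_i=(x_{i,A})_{A\ni i}$.
\end{enumerate}
We call $\Pi_1$ the \emph{folded Shamir scheme}.
\end{definition}

Any $t$ parties can compute $\binom tkN$ values of $P$, and hence $s$. Any $t-1$ parties see only $M_1N$ values of $P$ and independent noise, which is independent of $s$. So $\Pi_k$ is a linear $t$-out-of-$n$ scheme. A share is $\binom{n-1}{k-1}/\binom{t-1}{k-1}$ times as long as the secret.

For a fixed secret, the shares are uniform on a coset of the code $C$ formed by the sharings of $0$. We identify the duals over $\F$ and over $\F_p$ by means of the trace.

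\begin{lemma}\label{lem:spread}
The code $C^\perp$ is $k$-spread and $(t-2,N/M)$-spread over $\F_p$.
\end{lemma}

\begin{proof}
In the sharings of $0$, the vectors $(y_A)_A$ form a generalized Reed--Solomon code of length $MN$ and dimension $M_1N$. Its dual consists of the evaluations of the polynomials of degree less than $(M-M_1)N$, multiplied by fixed nonzero constants. A word of $C^\perp$ is given by a word $(c_A)_A$ of this dual code, and its $i$th coordinate is $(c_A)_{A\ni i}$.

For a subspace $R\le C^\perp$, let $U_A\le R^*$ be the space of functionals that depend only on $c_A$, and let $U_i=\sum_{A\ni i}U_A$. Then $\dim U_i=\dim R_i$. Order the sets $A$, and let $d_A$ be the gain in dimension when $U_A$ is added to its predecessors. Then $\sum_Ad_A=\dim R$ and $\dim U_i\ge\sum_{A\ni i}d_A$. Summing over $i$ shows that $C^\perp$ is $k$-spread.

We prove the second claim over $\F$ first. Let $\lambda=t-2$, and let $R$ be an $\F$-subspace of dimension $m$, where $1\le m\le N/M$.

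\emph{Blocks.} We use the folded Wronskian of Guruswami and Kopparty~\cite{GK}. View $R$ as a space of polynomials with basis $P_1,\ldots,P_m$, and let
\[
F(x)=\det\big(P_a(\omega^{b-1}x)\big)_{a,b\in[m]}.
\]
A change of basis multiplies $F$ by a nonzero constant. For a basis with distinct degrees, the leading coefficient of $F$ is a nonzero multiple of a Vandermonde determinant in the distinct elements $\omega^{\deg P_a}$. So $F\ne0$, and $\deg F\le m(M-M_1)N$.

The polynomials in $R$ that vanish on the block of $A$ form a space of dimension $m-\dim U_A$. Hence $F$ vanishes to at least this order at each of the first $N-m+1$ points of that block. Counting zeros and using $mM\le N$,
\[
\sum_A(m-\dim U_A)\le\frac{m(M-M_1)N}{N-m+1}\le m(M-M_1+1).
\]
Therefore
\begin{equation}\label{eq:blocks}
\sum_A\dim U_A\ge(M_1-1)\,m\ge\binom\lambda k\,m .
\end{equation}

\emph{Parties.} Suppose that $\sum_i\dim U_i<\lambda m$, and take such an $R$ of least dimension. For $0\ne U\le R^*$, the annihilator of $U$ in $R$ has dimension $m-\dim U$, and its $i$th projection has dimension $\dim U_i-\dim(U_i\cap U)$. Minimality gives
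\[
\sum_i\dim(U_i\cap U)\le\lambda\dim U,
\]
which also holds for $U=0$. Apply this to $U=U_{i_1}\cap\cdots\cap U_{i_j}$ with distinct indices. The terms $i_1,\ldots,i_j$ each contribute $\dim U$, so the other terms sum to at most $(\lambda-j)\dim U$. Using this for $j=1,\ldots,k-1$, together with $U_A\le\bigcap_{i\in A}U_i$, we get
\[
\sum_A\dim U_A\le\frac{(\lambda-1)\cdots(\lambda-k+1)}{k!}\sum_i\dim U_i<\binom\lambda k\,m .
\]
This contradicts (\ref{eq:blocks}). So $C^\perp$ is $(\lambda,N/M)$-spread over $\F$.

\emph{Descent to $\F_p$.} Let $\sigma$ range over the automorphisms of $\F$. The map $a\otimes c\mapsto(a\,\sigma(c))_\sigma$ identifies $\F\otimes_{\F_p}C^\perp$ with $\bigoplus_\sigma\sigma(C^\perp)$, compatibly with the $n$ projections. Each summand is $(\lambda,N/M)$-spread over $\F$, and by Fact~\ref{fact:sum} so is the sum. If $R\le C^\perp$ is an $\F_p$-subspace, then $\F\otimes R$ and its projections have the same dimensions over $\F$ as $R$ and its projections have over $\F_p$. The claim follows.
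\end{proof}

\begin{theorem}\label{thm:schemes}
Let $14\le t\le n<p$ and $Q\ge2$. Then
\[
\Adv_Q(\Pi_k)\le60\sqrt{Qn/t}\;\rho_Q^t
\]
in each of the following cases.
\begin{enumerate}
\item $k=3$ and $N=\binom n3(3nQ)^{13}$. Here a share has at most $(3nQ)^{18}$ field elements, and any field of characteristic $p$ with at least $(3nQ)^{19}$ elements can be used.
\item $k=1$ and $N\ge n\,r_0(n,p,Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda=t-2$. By Lemma~\ref{lem:spread}, Corollary~\ref{cor:leak} applies in the first case with $w=\lambda$, and Theorem~\ref{thm:long} applies in the second. In both cases the leakage for every secret is within $4\Delta$ of the same law $\Law_0$. Hence
\[
\Adv_Q(\Pi_k)\le8\sqrt{\frac{Qn}{t-2}}\;\rho^{t-4}\le8\sqrt{\frac{14}{12}}\Big(\frac\pi2\Big)^4e^{2t/p^2}\sqrt{Qn/t}\;\rho_Q^t .
\]
Since $t<p$ and $p\ge17$, the constant is less than $60$.
\end{proof}

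\subsection{A Matching Attack}
The attack rounds the summands of an additive sharing, an idea that goes back to~\cite{BDIR} and is also used in~\cite{BS}. We add random offsets and run it on many disjoint groups of parties.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that every linear $t$-out-of-$n$ scheme $\Pi$ in odd characteristic, with $t\ge3$, satisfies
\[
\Adv_Q(\Pi)\ge c\min\big\{1,\sqrt{n/t}\;\rho_Q^t\big\}.
\]
\end{theorem}

\begin{proof}
Fix a nonzero $\F_p$-linear functional of the secret and call its value $y$. Choose $m=\lfloor n/t\rfloor$ disjoint groups of $t$ parties. In each group $J$, linear reconstruction gives $y=\sum_{i\in J}y_i$, where $y_i\in\F_p$ is a function of the $i$th share.

Independently for each group, choose offsets $u_i\in\R/\Z$ uniformly subject to $\sum_{i\in J}u_i=0$. Party $i$ leaks the multiple $a_i/Q$ of $1/Q$ nearest to $\theta_i=y_i/p+u_i$. By convexity of $\dtv$, some fixed choice of offsets does at least as well as random ones, so it suffices to analyze the random choice. Given the secret, the groups are independent, and $(\theta_i)_{i\in J}$ is uniform subject to having sum $y/p$.

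Write $\varphi(\theta_i)=\exp(2\pi\ii a_i/Q)$. The Fourier coefficients of $\varphi$ on the circle satisfy $\hat\varphi(1)=\rho_Q$ and $|\hat\varphi(j)|\le\rho_Q/|j|$ for $j\ne0$. Also $\hat\varphi(0)=0$. The statistic $Z=\prod_{i\in J}\varphi(\theta_i)$ has mean
\[
\mu(y)=\sum_{j\in\Z}\hat\varphi(j)^t\chi(jy).
\]
The Fourier coefficient of $\mu$ at $1\in\F_p$ is $\sum_{j\equiv1\ (p)}\hat\varphi(j)^t$. Its modulus is at least $\rho_Q^t(1-\sum_{j\ge2}j^{-3})\ge\rho_Q^t/2$. So $|\mu(y)-\mu(0)|\ge\rho_Q^t/2$ for some $y$.

For each group, toss a coin that lands heads with probability $\frac12+\frac14\mathrm{Re}(\zeta Z)$, where $\zeta$ is a suitable constant of modulus $1$. The two values $y$ and $0$ give heads probabilities $a,a'\in[\frac14,\frac34]$ with $|a-a'|\ge\rho_Q^t/8$. The total variation distance between the binomial laws with parameters $(m,a)$ and $(m,a')$ is $\Omega(\min\{1,\sqrt m\,|a-a'|\})$, and $m\ge n/(2t)$.
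\end{proof}

For fixed $Q$, the quantity $\sqrt{n/t}\,\rho_Q^t$ is of constant order at the point $t^*$ of (\ref{eq:tstar}). It shrinks by a constant factor each time $t$ increases by one. This gives the following.

\begin{corollary}
Fix $Q\ge2$, let $3\le t(n)\le n$, and let $p(n)>n$ be prime. Linear $t$-out-of-$n$ schemes in characteristic $p$ with $\Adv_Q\to0$ exist if and only if $t-t^*\to\infty$.
\end{corollary}

\subsection{General Access Structures}

\begin{proposition}
Let $14\le t\le n<p$, and let $\F$ have characteristic $p$ and at least $(3nQ)^{19}$ elements. Let $\Pi$ be a linear scheme over $\F$, with secrets in $\F$, for an access structure whose authorized sets all have at least $t$ members. Then the same access structure has a linear scheme that satisfies \textup{(\ref{eq:upper})}, with shares longer by at most $(3nQ)^{18}$ field elements.
\end{proposition}

\begin{proof}
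Choose $s'\in\F$ uniformly. Share $s-s'$ with $\Pi$, and share $s'$, padded with zeros, with $\Pi_3$. An authorized set recovers both values. An unauthorized set learns nothing about $s-s'$, even given $s'$.

Condition on $s'$ and on the shares of $\Pi$. The leakage is then a local function of the shares of $\Pi_3$. By Corollary~\ref{cor:leak}, it is within $2\Delta$ of a law that depends only on the shares of $\Pi$. These are shares of a uniform value, whatever $s$ is. So the advantage is at most $4\Delta$, which is bounded as in Theorem~\ref{thm:schemes}.
\end{proof}

\section{Possible Extensions}\label{sec:ext}

\subsection{Short Ideal Schemes}
The proof of Theorem~\ref{thm:long} is by compactness and gives no usable value of $r_0$. Some lower bound on the share length is necessary, since by~\cite{NS} the shares of $\Pi_1$ need about $n/t$ bits.

\begin{question}
Does the folded Shamir scheme satisfy \textup{(\ref{eq:upper})} with $N$ polynomial in $n$ and $Q$?
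\end{question}

\subsection{Shamir's Scheme Without Folding}
Over a prime field, the dual code of Shamir's scheme has dimension $n-t+1$ and one-dimensional projections. It is therefore not $\lambda$-spread for any $\lambda>n/(n-t+1)$, and our method gives nothing for small $t$. The obstruction of~\cite{NS} disappears when $p$ is very large, so the following is possible.

\begin{question}
Is Shamir's scheme with random evaluation points resilient at $t=O(\log n)$, once the prime $p$ is large enough in terms of $n$?
\end{question}

\subsection{Corrupted Parties}
One may also give the adversary $b$ shares in full. For $\Pi_1$, fixing those shares leaves a code of the same form with parameters $n-b$ and $t-b$. So Theorem~\ref{thm:schemes} holds with these parameters, as long as $t-b\ge14$. For $\Pi_3$, a triple may be left with a single honest member, and the proof of $3$-spreadness breaks down. We do not know whether shares of polynomial size suffice in this setting.

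\end{document}
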